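\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Discretizing the Heston Model on Path Space:\\
Weak Order One for Every Feller Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bias of Heston discretizations for payoffs that depend on the whole path. For the full truncation Euler scheme and for Andersen's quadratic-exponential scheme with $N$ steps, the Wasserstein distance to the exact solution in the supremum norm is at most $C(\log N)^c/N$. Up to logarithms, every Lipschitz functional of the path is therefore approximated with weak order one. There is no condition on the Feller index or on the correlation. If the correlation is not $\pm1$, the same rate holds for barrier options. The best previous bounds for general Lipschitz functionals were of order at most $1/2$ and needed the Feller condition. The proof propagates local errors through a chain of couplings and uses the Pitman--Yor decomposition of Bessel bridges.

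\medskip
\noindent{\bf Key words:} {\em Heston model, path-dependent options, full truncation Euler scheme, QE scheme, Wasserstein distance, Bessel bridges}
\end{abstract}

\section{Introduction and Main Results}

In the Heston model \cite{He} the log-price $X$ and the variance $V$ solve
\begin{equation}\label{heston}
\begin{split}
\dd X_t&=(\mu-\tfrac12V_t)\,\dd t+\sqrt{V_t}\,(\rho\,\dd W_t+\bar\rho\,\dd B_t),\qquad X_0=x_0,\\
\dd V_t&=\kappa(\lambda-V_t)\,\dd t+\theta\sqrt{V_t}\,\dd W_t,\qquad V_0=v_0,
\end{split}
\end{equation}
on $[0,T]$. Here $W$ and $B$ are independent Brownian motions, $v_0,\kappa,\lambda,\theta>0$, $x_0,\mu\in\RR$, $|\rho|\le1$ and $\bar\rho=\sqrt{1-\rho^2}$. The variance can reach zero exactly when the Feller index
$$\nu=2\kappa\lambda/\theta^2$$
is smaller than one, as it often is in applications.

European options in this model can be priced by Fourier inversion, so simulation is needed mainly for path-dependent payoffs. The weak error analyses in \cite{AN,Zh,MN1,PC}, however, concern functions of the terminal value. For general Lipschitz functionals of the path, the known bounds come from strong error estimates. Mickel and Neuenkirch \cite{MN2} obtain in this way the order $1/2-\varepsilon$ for Euler-type schemes if $\nu>1$. For $\nu\le1$ their strong estimate at fixed times has order $\nu/2-\varepsilon$. This route cannot give a good rate for small $\nu$: Hefter and Jentzen \cite{HJ} proved that for $\nu<1$ no method based on equidistant values of $W$ has strong order larger than $\nu$.

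We show that the weak order on path space is one, up to logarithms, for every $\nu>0$. We use local errors and the independence of $B$, as do Altmayer and Neuenkirch \cite{AN}. Following \cite{TT}, they split the error into local errors that are propagated by the exact dynamics. They make up for missing derivatives of the Kolmogorov solution by integrating by parts, using that $B$ is independent of the variance. A Lipschitz functional of the path offers only one derivative, and we proceed as follows.
\begin{itemize}
\item[(i)] We telescope couplings instead of expectations, and at each dyadic time scale we put the derivatives on the transition density. The $k$-th local error then moves the variance at the $n$-th grid point by about $1/(N(n-k))$.
\item[(ii)] Between these time scales we use that squared Bessel bridges of any positive dimension depend on their endpoints in an almost Lipschitz way.
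\item[(iii)] The independence of $B$ reduces the log-price to a comparison of two Gaussian random walks.
\end{itemize}

Let $\Delta=T/N$, $t_k=k\Delta$ and $\Delta_kW=W_{t_{k+1}}-W_{t_k}$, and define $\Delta_kB$ likewise. Fix $\gamma\in[0,1]$. We consider schemes that start at $(x_0,v_0)$ and have the form
\begin{equation}\label{scheme}
\begin{split}
v_{k+1}&=\Phi_\Delta(v_k,\Delta_kW),\qquad \bar v_k=\gamma v_k^++(1-\gamma)v_{k+1}^+,\\
x_{k+1}&=x_k+(\mu-\tfrac12\bar v_k)\Delta+\frac\rho\theta\big(v_{k+1}-v_k-\kappa(\lambda-\bar v_k)\Delta\big)+\bar\rho\sqrt{\bar v_k}\,\Delta_kB.
\end{split}
\end{equation}
Here $\Phi_\Delta\colon D\times\RR\to D$ is a Borel map, with $D=\RR$ or $D=[0,\infty)$. We impose the following consistency condition.
{\it
\begin{itemize}
\item[(C)] There is a constant $L$ such that for all $N$, $v\in D$ and $w\in\RR$
\begin{align*}
|\Phi_\Delta(v,w)-v-\theta\sqrt{v^+}\,w|&\le L(1+|v|)(\Delta+w^2),\\
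|E\Phi_\Delta(v,W_\Delta)-v-\kappa(\lambda-v^+)\Delta|&\le L(1+v^2)\Delta^2,\\
|\Var\Phi_\Delta(v,W_\Delta)-\theta^2v^+\Delta|&\le L(1+v^2)\Delta^2.
\end{align*}
Moreover, $\Phi_\Delta(v,w)\ge v$ whenever $v\le0$.
\end{itemize}}

Two standard methods have the form \eqref{scheme}. The full truncation Euler scheme \cite{LKD} is given by $\gamma=1$ and
$$\text{\it(FTE)}\qquad \Phi_\Delta(v,w)=v+\kappa(\lambda-v^+)\Delta+\theta\sqrt{v^+}\,w.$$
The second line of \eqref{scheme} is then the usual Euler step for the log-price. Andersen's quadratic-exponential scheme \cite{And} uses the mean $m$ and the variance $s^2$ of $V_\Delta$ given $V_0=v$, and a threshold $\psi_c\in[1,2]$. With $z=w/\sqrt\Delta$ and the standard normal distribution function $\mathcal N$, it reads
$$\text{\it(QE)}\qquad\Phi_\Delta(v,w)=
\begin{cases}a(b+z)^2&\text{if }s^2/m^2\le\psi_c,\\[1mm]
\dfrac mq\Big(\log\dfrac{q}{1-\mathcal N(z)}\Big)^+&\text{otherwise.}\end{cases}$$
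Here $q=2m^2/(m^2+s^2)$, and $a,b\ge0$ solve $a(1+b^2)=m$ and $2a^2(1+2b^2)=s^2$. Both branches have mean $m$ and variance $s^2$.

For $t\in[t_k,t_{k+1}]$ put $\tau=(t-t_k)/\Delta$ and $\widetilde W_t=W_t-W_{t_k}-\tau\Delta_kW$, and define $\widetilde B_t$ likewise. These Brownian bridges are independent of the grid values of the scheme. We interpolate by
\begin{equation}\label{interp}
\begin{split}
\hat x_t&=(1-\tau)x_k+\tau x_{k+1}+\sqrt{v_k^+}\,(\rho\widetilde W_t+\bar\rho\widetilde B_t),\\
\hat v_t&=(1-\tau)v_k+\tau v_{k+1}+\theta\sqrt{v_k^+}\,\widetilde W_t.
\end{split}
\end{equation}
For (FTE) this is the time-continuous Euler scheme. For random elements $Y,Y'$ of $C([0,T];\RR^2)$ let
$$\mathcal W_p(Y,Y')=\inf\Big(E\sup_{t\le T}|Y_t-Y'_t|^p\Big)^{1/p},$$
where the infimum runs over all couplings of their laws.

\begin{theorem}\label{main}
Assume (C), and let $\nu>0$ and $\rho\in[-1,1]$ be arbitrary. There are constants $c$ and $C_p$ such that for all $p\ge1$ and $N\ge2$
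$$\mathcal W_p\big((\hat x,\hat v),(X,V)\big)\le C_p\frac{(\log N)^c}{N}.$$
In particular, every $F\colon C([0,T];\RR^2)\to\RR$ that is Lipschitz for the supremum norm satisfies
$$|EF(\hat x,\hat v)-EF(X,V)|\le C_1\operatorname{Lip}(F)\frac{(\log N)^c}{N}.$$
\end{theorem}

This covers, for example, arithmetic Asian puts and fixed-strike lookback puts, with discrete or continuous monitoring. The rate extends to barrier options, whose payoff is discontinuous.

\begin{theorem}\label{barrier}
Assume (C) and $|\rho|<1$. Let $H>x_0$, and let $F\colon C([0,T];\RR)\to\RR$ be bounded and Lipschitz. There are constants $c,C$ such that for all $N\ge2$ and all nonempty closed sets $\mathcal T\subset[0,T]$
$$\Big|E\big[F(\hat x)1_{\{\max_{\mathcal T}\hat x\le H\}}\big]-E\big[F(X)1_{\{\max_{\mathcal T}X\le H\}}\big]\Big|\le C\frac{(\log N)^c}{N}.$$
\end{theorem}

\begin{prop}\label{examples}
The schemes (FTE) and (QE) satisfy (C) for every $\nu>0$.
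\end{prop}

\subsection{Remarks}

\begin{rmk}
The power of $N$ in Theorem \ref{main} cannot be improved. Consider (FTE). Since $v_0>0$, the It\^o--Taylor expansion, localized near $v_0$, gives $V_\Delta-v_1=\frac{\theta^2}4(W_\Delta^2-\Delta)+o(\Delta)$ in $L^2$. Put $s=\theta\sqrt{v_0\Delta}$ and take the $1$-Lipschitz function $f(y)=s\sin((y-v_0)/s)$. Then
$$Ef(V_\Delta)-Ef(v_1)=\tfrac{\theta^2}4\Delta\,E[(W_1^2-1)\cos W_1]+o(\Delta)=-\tfrac{\theta^2}{4\sqrt e}\Delta+o(\Delta).$$
We have not tried to optimize the exponent $c$.
\end{rmk}

\begin{rmk}
With piecewise constant interpolation one cannot expect more than order $1/2$ for the running maximum, as observed in \cite{MN2}. This is the reason for the bridges in \eqref{interp}. They play no role if the payoff depends only on grid values. There is also no conflict with \cite{HJ}, since our coupling does not drive the scheme and the solution by the same Brownian motion.
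\end{rmk}

\begin{rmk}
Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK} proved the path-space Wasserstein rate $N^{-2/3+\varepsilon}$ for the Euler scheme of a scalar, uniformly elliptic equation with smooth coefficients. Cl\'ement and Gloter \cite{CG} obtained $\log N/N$ for a linear diffusion coefficient, using the dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT}. Related couplings for higher-order schemes appear in \cite{Da,FL}. Jourdain and Sbai \cite{JS} used the conditional normality of the log-price to design a scheme of Wasserstein order one for stochastic volatility models with regular coefficients. We borrow both the dyadic idea and the use of conditional normality. None of these results applies to a square-root coefficient with an accessible boundary.
\end{rmk}

\begin{rmk}
For $\nu\ge1/2$ the drift-implicit Milstein step used in \cite{AN} also satisfies (C), by direct calculation. The Euler step for the log-price that accompanies it there has the form \eqref{scheme} only if $\rho=0$, and we make no claim about that combination otherwise. We also do not treat payoffs that grow exponentially in $X$.
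\end{rmk}

\section{Auxiliary Results}

\subsection{Notation and couplings}

We take $N$ large and put $\ell=\log N$. Constants $c,C$ may depend on the model, on $T$ and on $L$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

Our objects depend on $N$ and on further parameters, such as indices and starting points. A number is \emph{negligible} if it is $O(N^{-q})$ for every $q$, uniformly in these parameters. An event is negligible if its probability is. We write
$$U\prec A\quad\text{or}\quad U=O_\prec(A)$$
if $\{|U|>\ell^cA\}$ is negligible for some $c$ that does not depend on $N$ or on the parameters. For deterministic quantities this means $|U|\le\ell^cA$ for large $N$. The exponent in a conclusion may depend on the exponents in the hypotheses. We use three rules.
\begin{itemize}
\item Bounds of this type can be added and multiplied, and polynomially many instances hold simultaneously.
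\item If $A$ is deterministic and $\|U\|_p\le\ell^cA$ for $p=\ell^2$, then $U\prec A$ by Markov's inequality.
\item If $M$ is a continuous local martingale with $M_0=0$ and $\langle M\rangle_t\prec1$, then $\sup_{s\le t}|M_s|\prec(\langle M\rangle_t+N^{-4})^{1/2}$. To see this, apply the exponential martingale inequality for dyadic values of the bracket.
\end{itemize}

Couplings are composed by the gluing lemma \cite[Chapter 1]{Vi}. If random parameters satisfy the hypotheses of a coupling statement outside a negligible event, we apply the statement conditionally and use the independent coupling on that event. The couplings can be chosen measurably in the parameters. Indeed, for a distance $d$ and a tolerance $\varepsilon$, one may take optimal couplings for the continuous cost $\min\{1,(d/\varepsilon-1)^+\}$ and use \cite[Corollary 5.22]{Vi}.

\subsection{Properties of the CIR process}

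Let $R$ solve
\begin{equation}\label{R}
\dd R_t=\nu\,\dd t+\sqrt{2R_t}\,\dd W_t.
\end{equation}
Then $2R$ is a squared Bessel process of dimension $2\nu$, and we use its standard properties from \cite[Chapter XI]{RY}. Equation \eqref{R} is invariant under the scaling $R_t\mapsto R_{ht}/h$. If $R_0=V_0$, then in law
\begin{equation}\label{timechange}
V_t=e^{-\kappa t}R_{\psi(t)},\qquad\psi(t)=\frac{\theta^2}{2\kappa}(e^{\kappa t}-1).
\end{equation}
The transition density of $R$ is
\begin{equation}\label{density}
p_t(x,y)=t^{-\nu}y^{\nu-1}e^{-(x+y)/t}\varphi_\nu(xy/t^2),\qquad
\varphi_\nu(z)=\sum_{k\ge0}\frac{z^k}{k!\,\Gamma(\nu+k)}.
\end{equation}
Since $\varphi_\nu(z)=z^{(1-\nu)/2}I_{\nu-1}(2\sqrt z)$, the asymptotics of the Bessel function give
\begin{equation}\label{phi}
\varphi_\nu(z)\asymp(1+\sqrt z)^{1/2-\nu}e^{2\sqrt z},\qquad z\ge0.
\end{equation}
Consequently
\begin{equation}\label{twosided}
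p_t(x,y)\asymp t^{-\nu}y^{\nu-1}\big(1+\sqrt{xy}/t\big)^{1/2-\nu}e^{-(\sqrt x-\sqrt y)^2/t}.
\end{equation}
Given $V_0=v$, the mean and the variance of $V_\Delta$ are
\begin{equation}\label{moments}
\begin{split}
m&=ve^{-\kappa\Delta}+\lambda(1-e^{-\kappa\Delta})=v+\kappa(\lambda-v)\Delta+O((1+v)\Delta^2),\\
s^2&=\tfrac{\theta^2}{\kappa}(1-e^{-\kappa\Delta})\big(ve^{-\kappa\Delta}+\tfrac\lambda2(1-e^{-\kappa\Delta})\big)=\theta^2v\Delta+O((1+v)\Delta^2).
\end{split}
\end{equation}

\begin{lemma}\label{tails}
(1) If $R_0=x\ge0$, then $P(|\sqrt{R_t}-\sqrt x|>z\sqrt t)\le Ce^{-z^2/2}$ for all $t,z>0$.

(2) If $V_0\prec1$ is deterministic, then $\sup_{t\le T}V_t\prec1$.

(3) For intervals $J\subset[0,T]$ we have $|J|^2\prec\int_JV_t\,\dd t$.
\end{lemma}

\begin{proof}
(1) Put $a=\sqrt{x/t}$. By \eqref{twosided}, the density of $\sqrt{R_t/t}$ at $r$ is at most
$$Cr^{2\nu-1}(1+ar)^{1/2-\nu}e^{-(r-a)^2}\le C(1+r^{2\nu-1}1_{\{r\le1\}})(1+|r-a|)^Ce^{-(r-a)^2}.$$
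Integrate this over $|r-a|>z$.

(2) By (1), $\|R_t\|_p\le C(x+pt)$. Apply Doob's inequality to the submartingale $R$ and use \eqref{timechange}.

(3) The Cameron--Martin formula states that
$$E\exp\Big(-b^2\int_0^tR_s\,\dd s\Big)=(\cosh bt)^{-\nu}e^{-xb\tanh bt}.$$
With $b=\ell^2/t$ we get $P(\int_0^tR_s\,\dd s\le t^2/\ell^4)\le e(\cosh\ell^2)^{-\nu}$, which is negligible uniformly in $x$ and $t$. Now use the Markov property and \eqref{timechange}.
\end{proof}

The next lemma bounds the weights $\partial_x^ip_t/p_t$. They take the place of derivatives of the payoff.

\begin{lemma}\label{weights}
Let $t>0$, $v\ge0$ and $w=\sqrt{t(v+t)}$. Let $y>0$ satisfy $|\sqrt y-\sqrt v|\le\ell\sqrt t$. For all $x\ge0$ with $|x-v|\le w/(2\ell^2)$ we have $|\sqrt x-\sqrt v|\le2\sqrt t/\ell$ and
$$p_t(x,y)\asymp p_t(v,y),\qquad|\partial_x^ip_t(x,y)|\le C(\ell^2/w)^ip_t(v,y),\quad i=1,2,3.$$
\end{lemma}

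\begin{proof}
By scaling let $t=1$. Consider $x\ge0$ in the larger range $|x-v|\le w/\ell^2$. We bound $|\sqrt x-\sqrt v|$ by $|x-v|/\sqrt v$ if $v\ge1$ and by $\sqrt{|x-v|}$ otherwise. This gives $|\sqrt x-\sqrt v|\le2/\ell$. Hence the exponents in \eqref{twosided} for $x$ and for $v$ differ by a bounded amount. The numbers $1+\sqrt{xy}$ and $1+\sqrt{vy}$ differ by at most $2\sqrt y/\ell$. This is at most $2\sqrt{(x\wedge v)y}$ if $x\wedge v\ge1$, and it is bounded otherwise, because then $\sqrt y\le\ell+3$. Thus $p_1(x,y)\asymp p_1(v,y)$.

By \eqref{density}, the function $p_1(\cdot,y)$ is entire and
$$|p_1(\zeta,y)|\le e^{|\zeta|-\operatorname{Re}\zeta}\,p_1(|\zeta|,y).$$
On the disc $|\zeta-v|\le w/\ell^2$ the exponent is bounded: it is at most $(\operatorname{Im}\zeta)^2/v$ if $v\ge1$, and at most $2|\zeta|$ otherwise. So $|p_1(\zeta,y)|\le Cp_1(v,y)$ on this disc, and Cauchy's estimates finish the proof.
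\end{proof}

\begin{lemma}\label{quantile}
Let $R_0=v\ge0$ and $s>0$. Let $\pi$ be the law of $\sqrt{R_s}$, or its conditional law given $R_t=y$ for some $t>s$ and $y>0$. If a probability measure $\pi'$ satisfies $|\log(\dd\pi'/\dd\pi)|\le\eta$, then the quantile functions of $\pi$ and $\pi'$ differ by at most $C\eta\sqrt s$. The constant depends only on $\nu$.
\end{lemma}

\begin{proof}
Let $f$ and $F$ be the density and the distribution function of $\pi$. By \eqref{twosided}, $f(r)$ is comparable to a multiple of $\omega(r)e^{-(r-r_*)^2/\sigma^2}$, where $r_*\ge0$, $\sigma^2\le s$ and
$$\omega(r)=r^{2\nu-1}(1+a_1r)^{1/2-\nu}(1+a_2r)^{1/2-\nu},\qquad a_1,a_2\ge0.$$
The quantity $r\omega'(r)/\omega(r)$ lies between $0$ and $2\nu-1$. Therefore
$$\omega(u)\le\omega(r)\max\{1,(u/r)^{2\nu-1}\},\qquad u,r>0.$$

We claim that $\min\{F,1-F\}\le C\sigma f$. By scaling let $\sigma=1$. For $u<r\le r_*+1$ we have $(u-r_*)^2-(r-r_*)^2\ge(r-u)^2/2-2$, so that
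$$\frac{F(r)}{f(r)}\le C\int_0^r\max\{1,(u/r)^{2\nu-1}\}e^{-(r-u)^2/2}\,\dd u\le C.$$
For the last bound, split the integral at $r/2$ and use $\nu>0$. For $r>r_*+1$ we get
$$\frac{1-F(r)}{f(r)}\le C\int_r^\infty(1+u-r)^{2\nu}e^{-(u-r)^2}\,\dd u\le C.$$
This proves the claim.

It follows that $\log(F/(1-F))$ has derivative at least $1/(C\sigma)$. This function changes by at most $2\eta$ when $\pi$ is replaced by $\pi'$, and the assertion follows.
\end{proof}

\subsection{Squared Bessel bridges}

A \emph{bridge from $x$ to $y$} is the process $R$ conditioned on these values at the two ends of a time interval. Its time reversal is a bridge from $y$ to $x$. A \emph{cluster} on an interval $I$ is the function $\frac12|\beta|^2$, extended by zero outside $I$, where $\beta$ is a four-dimensional Brownian bridge on $I$ from $0$ to $0$. Let $K^\nu_z$ have the Bessel distribution
$$P(K_z^\nu=k)=\frac{z^k}{k!\,\Gamma(\nu+k)\,\varphi_\nu(z)},\qquad k\ge0.$$

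\begin{theorem}[Pitman and Yor \cite{PY}]\label{PY}
Let $x,y\ge0$. The bridge from $x$ to $y$ on $[0,1]$ is distributed as a sum of conditionally independent clusters, one on each interval of the following four independent families:
\begin{itemize}
\item[(a)] $K^\nu_{xy}$ copies of $(0,1)$;
\item[(b)] intervals $(0,r)$, forming a Poisson process with intensity $xr^{-2}\dd r$, $0<r<1$;
\item[(c)] intervals $(1-r,1)$, forming a Poisson process with intensity $yr^{-2}\dd r$, $0<r<1$;
\item[(d)] intervals $(g,g+r)\subset(0,1)$, forming a Poisson process with intensity $\nu r^{-2}\dd g\,\dd r$.
\end{itemize}
\end{theorem}

This is the decomposition (5.8) of \cite{PY}, combined with the Poisson representations in Sections 3--5 there and written for \eqref{R}. The representation of bridges ending at zero corresponds to that of the free process under the map $R_t\mapsto(1-t)^2R_{t/(1-t)}$. Glasserman and Kim \cite{GK} used the decomposition to simulate the integrated variance.

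By scaling, the intensities in (b)--(d) are the same on an interval of any length $\tau$. On such an interval,
\begin{equation}\label{supbound}
\text{the sum of the clusters of types (b) and (d) has supremum }O_\prec(x+\tau).
\end{equation}
Indeed, increasing $2\nu$ to an integer only adds clusters. The sum is then half the squared norm of a Brownian bridge from a point of norm $\sqrt{2x}$ to the origin.

We also need two facts about $K_z^\nu$. A comparison of likelihood ratios shows that it decreases stochastically in $\nu$. Its size-biased version is $1+K_z^{\nu+1}$. Hence, in the stochastic order,
\begin{equation}\label{order}
K_z^{\nu+1}\le K_z^\nu\le K_z^{\nu+1}+1.
\end{equation}

\begin{lemma}\label{stretch}
Let $0<r<r+\varepsilon\le1$. The clusters $e$ on $(0,r)$ and $e'$ on $(0,r+\varepsilon)$ can be coupled so that for all $p\ge2$
$$\big\|\sup_t|e_t-e'_t|\big\|_p\le Cp\,\chi(\varepsilon),\qquad\text{where }\chi(\varepsilon)=\varepsilon\log(3+1/\varepsilon).$$
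\end{lemma}

\begin{proof}
Put $r'=r+\varepsilon$. With one four-dimensional Brownian motion $\mathbf W$, define
$$\beta_t=(r-t)\int_0^t\frac{\dd\mathbf W_u}{r-u},\qquad\beta'_t=(r'-t)\int_0^t\frac{\dd\mathbf W_u}{r'-u}.$$
For $t<r$ we have
$$\beta'_t-\beta_t=\varepsilon\int_0^t\frac{\dd\mathbf W_u}{r'-u}-\varepsilon(r-t)\int_0^t\frac{\dd\mathbf W_u}{(r-u)(r'-u)}.$$
Let $\sigma\ge\varepsilon$ and consider the times with $\sigma\le r-t\le2\sigma$. By Doob's inequality, the suprema of $|\beta'-\beta|$ and of $|\beta|+|\beta'|$ over these times have $L^{2p}$-norms at most $C\varepsilon\sqrt{p/\sigma}$ and $C\sqrt{p\sigma}$. So the supremum of $|e-e'|$ has $L^p$-norm at most $Cp\varepsilon$. At most $C\log(3+1/\varepsilon)$ such ranges cover the times $t\le r-\varepsilon$.

At later times, each cluster vanishes or is within $2\varepsilon$ of its right endpoint. By time reversal its supremum there has $L^p$-norm at most $Cp\varepsilon$.
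\end{proof}

The following estimate is what removes the restriction on the Feller index. Note that $\chi$ is increasing.

\begin{prop}\label{stability}
Let $0\le x\le N^3$ and $y,y'\ge0$. Suppose that $\sqrt x-\sqrt y\prec1$ and $|y-y'|\le\delta$, where $N^{-5}\le\delta\prec1$. Then the bridges on $[0,1]$ from $x$ to $y$ and from $x$ to $y'$ can be coupled so that their supremum distance is $O_\prec(\delta)$.
\end{prop}

\begin{proof}
We also have $\sqrt x-\sqrt{y'}\prec1$, so we may assume $\delta_0=y'-y>0$. We turn the intervals of Theorem \ref{PY} for $(x,y)$ into those for $(x,y')$ by moving right endpoints to the right. The clusters on each old interval and its image are then coupled by Lemma \ref{stretch}, independently for different intervals. The old clusters of type (c) are kept as they are.

\emph{Step 1: from type (d) to type (c).} Describe an interval of type (d) by $g$ and $s=1/r-1/(1-g)>0$. In these coordinates the intensity is $\nu\,\dd g\,\dd s$. Replace $s$ by $(s-q(g))^+$, where
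$$q(g)=\frac{\delta_0}{\nu(1-g)^2}.$$
The points with $s>q(g)$ again form a family of type (d). The other points are independent of these and become intervals $(g,1)$ with intensity $\delta_0(1-g)^{-2}\dd g$. We call them converted. Together with the old family (c), they form the family (c) for $y'$. The new length $r'$ of any interval satisfies
$$0\le r'-r\le q(g)rr'\le\delta/\nu.$$

Put $\delta_1=(1+1/\nu)\delta$, and call the sets $[i\delta_1,(i+2)\delta_1]\cap[0,1]$, $i\ge0$, windows. Polynomially many of them are nonempty.

First consider the intervals with $r>\delta$. Outside a negligible event there are at most $N^6$ of them. By Lemma \ref{stretch}, all their clusters change by $O_\prec(\delta)$. The number of these intervals that meet a given window is Poisson distributed with mean at most $\nu\int_{\delta\wedge1}^1(r+2\delta_1)r^{-2}\dd r\le C\ell$. If a new interval contains $t$, then the old one meets $[t-\delta_1,t]$. So, simultaneously for all $t$, only $O_\prec(1)$ of these clusters contribute at time $t$. Their total change is $O_\prec(\delta)$.

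For the intervals with $r\le\delta$, we bound the old and the new sum separately. All lengths are now at most $\delta_1$. Each such interval of type (d), old or new, lies in a window, and each time belongs to at most three windows. By \eqref{supbound} with $x=0$, these clusters sum to $O_\prec(\delta)$. The converted intervals of length at most $\delta_1$ form, after time reversal, a family of type (b) with parameter $\delta_0$ on an interval of length $\delta_1\wedge1$. By \eqref{supbound} they also contribute $O_\prec(\delta)$.

\emph{Step 2: from type (b) to type (a).} If $x=0$, both families are empty. Let $x>0$. For $z>0$ write $K=K_z^\nu$ and define
$$b_k(z)=\frac{\partial_zP(K>k)}{P(K=k)}=\frac{\operatorname{Cov}(K,1_{\{K>k\}})}{zP(K=k)}>0.$$
By size-biasing and \eqref{order},
$$E[K1_{\{K>k\}}]=EK\cdot P(K_z^{\nu+1}\ge k)\le EK\cdot P(K\ge k).$$
So the covariance is at most $EK\cdot P(K=k)$, and \eqref{phi} gives
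\begin{equation}\label{rates}
b_k(z)\le\frac{EK}z=\frac{\varphi_{\nu+1}(z)}{\varphi_\nu(z)}\le\frac C{1+\sqrt z}.
\end{equation}

In the coordinate $s=1/r-1$, the family (b) is a Poisson process on $(0,\infty)$ with rate $x$. Let $\Pi(s)$ count its points in $(0,s]$, and let $K(y)$ be the number of intervals of type (a). For $u\in[y,y']$ solve, from jump to jump,
$$Q(u)=\int_y^ub_{K(a)}(xa)\,\dd a,\qquad K(u)=K(y)+\Pi(Q(u)).$$
Then $K(u)$ is a birth process with rates $xb_k(xu)$. By the definition of $b_k$, the laws of $K_{xu}^\nu$ solve its forward equations. These equations are triangular and have a unique solution, so $K(y')$ has the law of $K^\nu_{xy'}$.

The variable $Q=Q(y')$ is a stopping time for the filtration generated by $K(y)$ and $\Pi$. Replace each point $s$ by $(s-Q)^+$. The points sent to zero become copies of $(0,1)$, which brings their number to $K(y')$. By the strong Markov property, the other points form a family of type (b) that is independent of $K(y')$. Both steps together therefore produce the four families for $(x,y')$.

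We have $x\le2\sqrt{xy}+(\sqrt x-\sqrt y)^2$, so \eqref{rates} gives a deterministic bound $Q\prec\delta/(1+x)\prec1$. A length $r$ is changed to $r'\le(1+Q)r$, and
$$r'-r\le Qrr'\le\bar Qr^2,\qquad\text{where }\bar Q=\ell^c\delta/(1+x)\ge N^{-9}.$$
Hence $\chi(r'-r)\le C\ell\bar Qr^{3/2}$. The exponential formula for Poisson processes gives $E\exp(\sum r^{3/2})\le e^{4x}$, so $\sum r^{3/2}\prec1+x$. Now condition on the intervals, and apply Lemma \ref{stretch} and Minkowski's inequality with $p=\ell^2$. The total change of these clusters is $O_\prec(\bar Q(1+x))=O_\prec(\delta)$.
\end{proof}

\begin{lemma}\label{brownian}
Let $x,y\ge0$ and $\sqrt x-\sqrt y\prec1$. The bridge $R$ from $x$ to $y$ on $[0,1]$ can be coupled with a standard scalar Brownian bridge $\beta$ so that
$$\sup_{t\le1}|R_t-(1-t)x-ty-\sqrt{2x}\,\beta_t|\prec1.$$
\end{lemma}

\begin{proof}
For $\nu=1/2$ the bridge is $((1-t)\sqrt x\pm t\sqrt y+\beta_t/\sqrt2)^2$. The sign is independent of $\beta$ and is negative with probability at most $e^{-4\sqrt{xy}}$. If $\sqrt{xy}\le\ell^2$, then $x,y\prec1$ and all terms in the assertion are $O_\prec(1)$. Otherwise the negative sign is negligible. With the positive sign, the expression inside the absolute value equals
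$$-t(1-t)(\sqrt x-\sqrt y)^2+\sqrt2\,t(\sqrt y-\sqrt x)\beta_t+\beta_t^2/2,$$
which is $O_\prec(1)$ uniformly in $t$.

For general $\nu$ we couple with the case $\nu=1/2$ through Theorem \ref{PY}. Use the same clusters of types (b) and (c). Both sums of type (d) are $O_\prec(1)$ by \eqref{supbound}. By \eqref{order} and monotonicity in $\nu$, the quantile coupling gives $|K^\nu_{xy}-K^{1/2}_{xy}|\le\nu+2$. So all but a bounded number of the clusters of type (a) can be shared as well.
\end{proof}

\subsection{Propagation of a local error}

We now measure time in steps. A perturbation that nearly preserves the first two moments can be undone at a cost that decays like $1/t$.

\begin{prop}\label{local}
Let $0\le v\le N^2$ and $m\in[0,1]$, and let $R$ solve \eqref{R} with $R_0=v$. Let $U,U'\ge0$ be random variables such that $U$ has the law of $R_1$, $\|U'\|_4\le N^3$, and
$$U'-U\prec1,\qquad EU'-EU\prec m,\qquad\Var U'-\Var U\prec1.$$
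Let $(R'_t)_{t\ge1}$ solve \eqref{R} with $R'_1=U'$. Then the laws of $R$ and $R'$ can be coupled so that
$$\sup_{1\le t\le N^2}\frac{|R_t-R'_t|}{t^{-1}+m}\prec1.$$
\end{prop}

\begin{proof}
We take the noise of $R'$ independent of $(U,U')$. By Lemma \ref{tails}(1), there is $\Lambda=\ell^c$ such that the event
$$\mathcal E=\{|U'-U|\le\Lambda,\ |U-v|\le\Lambda\sqrt{v+1}\}$$
has negligible complement. The fourth moments of $U$ and $U'$ are polynomially bounded, and $EU=v+\nu$. Therefore
\begin{equation}\label{truncated}
E[(U'-U)1_{\mathcal E}]\prec m+N^{-3},\qquad E\big[\big((U'-v)^2-(U-v)^2\big)1_{\mathcal E}\big]\prec1.
\end{equation}

Put $S=16\Lambda^2\ell^4$. If $t\ge S$, then on $\mathcal E$ both $U$ and $U'$ lie in the range of $x$ allowed in Lemma \ref{weights}. Let $s_0=1$ and $s_j=1+2^jS$ for $1\le j\le n$, where $n$ is the first index with $s_n\ge N^2$. Define
$$Z_0=U,\qquad Z_j=R'_{s_j}\ \ (j\ge1),\qquad w_j=\sqrt{s_j(v+s_j)},\qquad\delta_j=s_j^{-1}+m.$$
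For $j<n$ let $\pi_j(\cdot\,|\,y)$ be the law of $R_{s_j}$ given $R_{s_{j+1}}=y$. Let $\pi_n$ be the law of $R_{s_n}$. For $j=n$, all conditioning on $Z_{j+1}$ below is to be omitted.

\emph{Step 1: comparison of densities.} We show the following. After a negligible change, in total variation, of the law of $(Z_j,Z_{j+1})$, the conditional law of $Z_j$ given $Z_{j+1}=y$ has a density with respect to $\pi_j(\cdot\,|\,y)$ whose logarithm is bounded in modulus by
\begin{equation}\label{eta}
\eta_j=\ell^c\delta_j/w_j.
\end{equation}
A set of values $y$ of negligible probability may be excluded.

Let $j\ge1$, $t=s_j-1$ and $\mathcal A=\{z>0:|\sqrt z-\sqrt v|\le\ell\sqrt t\}$. The densities of $R_{s_j}$ and $Z_j$ are
$$f(z)=Ep_t(U,z),\qquad\tilde f(z)=Ep_t(U',z).$$
Both give negligible mass to the complement of $\mathcal A$, by Lemmas \ref{tails}(1) and \ref{weights}. Let $f_{\mathcal E}$ and $\tilde f_{\mathcal E}$ be the same expectations restricted to $\mathcal E$. On $\mathcal A$, both are comparable to $p_t(v,z)$.

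For $z\in\mathcal A$, expand $p_t(\cdot,z)$ around $v$ to second order. By Lemma \ref{weights}, on $\mathcal E$ the derivative of the remainder between $U$ and $U'$ is at most $\ell^c(v+1)w_j^{-3}p_t(v,z)$. Together with \eqref{truncated} this gives
$$|\tilde f_{\mathcal E}(z)-f_{\mathcal E}(z)|\prec\Big(\frac{m+N^{-3}}{w_j}+\frac1{w_j^2}+\frac{v+1}{w_j^3}\Big)p_t(v,z)\prec\frac{\delta_j}{w_j}\,p_t(v,z).$$
Here we used $s_j\le2N^2$, $w_j\ge s_j$ and $w_j^2\ge s_j(v+1)$. Put $g=\tilde f_{\mathcal E}/f_{\mathcal E}$ on $\mathcal A$ and $g=1$ elsewhere. Then $g\asymp1$, $\sup|\log g|\prec\delta_j/w_j$, and $\|\tilde f-gf\|_{L^1}$ is negligible. Replace $\tilde f$ by the normalization of $gf$, and keep the transition from $s_j$ to $s_{j+1}$. Bayes' formula gives the claim.

Now let $j=0$, and define $\mathcal A$ with $t=s_1-1$. Replace $U'$ by the variable $U''$ that equals $U'$ on $\mathcal E$ and $U$ elsewhere. The conditional density of $Z_0$ given $Z_1=y$ is then proportional to
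$$p_1(v,z)\,E[p_t(U'',y)\,|\,U=z].$$
For $y\in\mathcal A$, Lemma \ref{weights} gives $|\log p_t(U'',y)-\log p_t(U,y)|\le C\Lambda\ell^2/w_0$ almost surely. The density of $\pi_0(\cdot\,|\,y)$ is proportional to $p_1(v,z)p_t(z,y)$, and the event $\{Z_1\notin\mathcal A\}$ is negligible. This proves the claim for $j=0$.

\emph{Step 2: moving one value.} Apply to $Z_j$ the increasing map that sends the modified conditional law of Step 1 to $\pi_j(\cdot\,|\,Z_{j+1})$. Then correct the result on a negligible event, by a maximal coupling conditional on $Z_{j+1}$. We obtain a variable $Z_j^*$ whose conditional law given $Z_{j+1}$ is exactly $\pi_j(\cdot\,|\,Z_{j+1})$. Lemma \ref{quantile} and \eqref{eta} give
$$\sqrt{Z_j^*}-\sqrt{Z_j}\prec\eta_j\sqrt{s_j}\prec\delta_j/\sqrt{v+s_j}.$$
By Lemma \ref{tails}(1), $\sqrt{Z_j}-\sqrt v\prec\sqrt{s_j}$. It follows that $Z_j^*-Z_j\prec\delta_j$. Since $U'-U\prec1\le\delta_0$, we have for all $j$, including $j=0$,
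\begin{equation}\label{move}
Z_j^*-R'_{s_j}\prec\delta_j.
\end{equation}

\emph{Step 3: moving the path.} For $1\le j\le n$, let $Y^j$ agree with $R'$ from time $s_j$ on and be a bridge from $v$ to $Z_j$ on $[0,s_j]$. Put $Y^0=R'$ and $Y^{n+1}=R$.

Let $1\le j<n$. The path $Y^j$ consists of a bridge from $v$ to $Z_j$, a bridge from $Z_j$ to $Z_{j+1}$, and a solution of \eqref{R} started from $Z_{j+1}$. These pieces are conditionally independent given the endpoints. The same description with $Z_j^*$ in place of $Z_j$ gives the law of $Y^{j+1}$. We keep the last piece and couple the two pairs of bridges by Proposition \ref{stability}, using scaling and time reversal.

To check its hypotheses, note that each bridge has a length $\tau\in[1,2N^2]$. The square roots of its endpoints differ by $O_\prec(\sqrt\tau)$, by Lemma \ref{tails}(1), and the endpoints are $O_\prec(N^2)$. By \eqref{move} we can take $\delta=\ell^c\delta_j/\tau$, which satisfies $N^{-5}\le\delta\prec1$.

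For $j=0$ only the bridge on $[1,s_1]$ is needed, and for $j=n$ only the bridge on $[0,s_n]$. In every case we obtain, with $s_{n+1}=\infty$,
$$Y^{j+1}_t-Y^j_t\prec\delta_j1_{\{t<s_{j+1}\}}\qquad\text{simultaneously for }1\le t\le N^2.$$
Glue these couplings and sum over $j$. Since $n\prec1$, $s_{j+1}/s_j\prec1$ for $j<n$, and $s_n\ge N^2$, the sum is $O_\prec(t^{-1}+m)$.
\end{proof}

\subsection{Gaussian random walks}

For a sequence $(A_k)$ and an interval $J=[i,j]$ with integer endpoints, write $A(J)=A_j-A_i$.

\begin{lemma}\label{gauss}
Let $(G_k)_{k\le N}$ and $(g_k)_{k\le N}$ start at zero and have independent centered Gaussian increments. Put $A_k=\Var G_k$ and $a_k=\Var g_k$. Suppose that $A$ is strictly increasing and that $|\sqrt{A(J)}-\sqrt{a(J)}|\le\varepsilon$ for all $J$. Then there is a coupling with $\max_k|G_k-g_k|\prec\varepsilon$.
\end{lemma}

\begin{proof}
We build both walks by bisection from the same independent standard normal variables. Start with $G_N=\sqrt{A_N}\,\zeta$ and $g_N=\sqrt{a_N}\,\zeta$. Suppose that the values at the ends of $J=[i,j]$ are known. Split $J$ at $k=\lfloor(i+j)/2\rfloor$ into $J_1$ and $J_2$, and put
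$$\alpha_r=\sqrt{A(J_r)/A(J)},\qquad\bar\alpha_r=\sqrt{a(J_r)/a(J)},\qquad r=1,2.$$
If $a(J)=0$, take $\bar\alpha_r=\alpha_r$. With a new normal variable $\zeta_J$, set
$$G_k=G_i+\alpha_1^2G(J)+\alpha_1\alpha_2\sqrt{A(J)}\,\zeta_J,\qquad
g_k=g_i+\bar\alpha_1^2g(J)+\bar\alpha_1\bar\alpha_2\sqrt{a(J)}\,\zeta_J.$$
These are the correct conditional laws. The hypothesis gives $\sqrt{A(J)}\,|\alpha_r-\bar\alpha_r|\le2\varepsilon$. Hence $d=G-g$ satisfies
$$|d_k-\bar\alpha_2^2d_i-\bar\alpha_1^2d_j|\le4\varepsilon\frac{|G(J)|}{\sqrt{A(J)}}+5\varepsilon|\zeta_J|\prec\varepsilon.$$
Since $\bar\alpha_1^2+\bar\alpha_2^2=1$, the maximal error grows by $O_\prec(\varepsilon)$ at each of the $\lceil\log_2N\rceil$ levels.
\end{proof}

\subsection{Properties of the discretization scheme}

Put $\epsilon_N=\ell^{13}\Delta$ and $\mathcal G=[-\epsilon_N,\ell^{10}]\cap D$.

\begin{lemma}\label{range}
Assume (C).

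(1) For every $p\ge1$, $\sup_N\|\max_k|v_k|\|_p<\infty$.

(2) If $v\in\mathcal G$ and $|w|\le\ell\sqrt\Delta$, then $\Phi_\Delta(v,w)\ge-\epsilon_N$.

(3) Outside a negligible event, $v_k\in\mathcal G$ for all $k\le N$.
\end{lemma}

\begin{proof}
(1) Given $v_k$, the difference $v_{k+1}-v_k-\theta\sqrt{v_k^+}\Delta_kW$ has $L^p$-norm at most $C_p(1+|v_k|)\Delta$. The inequalities of Burkholder and Gronwall give the claim.

(2) For $v\le0$ this is part of (C). For $v>0$, use $v+\theta\sqrt v\,w\ge-\theta^2w^2/4$ and the first inequality of (C).

(3) Stop the scheme when it first leaves $\mathcal G$. By (2), an exit at the lower end is negligible. By (C), the predictable part of the stopped sequence is bounded above by a constant, and its martingale increments have $L^p$-norm at most $Cp\,\ell^5\sqrt\Delta$. Burkholder's inequality, whose constant is $O(p)$, bounds the $L^p$-norm of the maximum of the martingale by $Cp^2\ell^5$. For $p=\ell^2$ this is $C\ell^9$. So an exit above $\ell^{10}$ has probability at most $(C/\ell)^{\ell^2}$.
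\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem \ref{main}}

We construct a coupling such that
\begin{equation}\label{goal}
\sup_{t\le T}\big(|\hat x_t-X_t|+|\hat v_t-V_t|\big)\prec\Delta.
\end{equation}
By Lemma \ref{range}(1), each moment of the left-hand side grows at most polynomially in $N$. By the Cauchy--Schwarz inequality the negligible event then contributes $O(\Delta)$ to every $L^p$-norm. So \eqref{goal} implies the theorem.

\medskip
\emph{Step 1: the variance on the grid.} Put $u_0=v_0$ and $u_k=(v_k+\epsilon_N)^+$ for $k\ge1$. This shift lets us restart the exact dynamics even when the scheme is negative. For $0\le k\le N$ define
$$\Gamma^k=(v_0,\dots,v_k,V^k_{t_{k+1}},\dots,V^k_{t_N}),$$
where $V^k$ is a CIR process started from $u_k$ at time $t_k$, with noise independent of the past. Thus $\Gamma^0$ has the law of $(V_{t_n})_{n\le N}$, and $\Gamma^N=(v_n)_{n\le N}$.

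We couple $\Gamma^k$ and $\Gamma^{k+1}$ with the same $v_0,\dots,v_k$, and we condition on these values. By Lemma \ref{range}(3) we may assume $v_k\in\mathcal G$. Then $u_k\prec1$ and $|u_k-v_k^+|\le\epsilon_N$.

To verify the hypotheses of Proposition \ref{local}, drive $V^k$ by $W$ for the moment. By \eqref{timechange} and Lemma \ref{tails}(1),
$$\big\|\sqrt{V^k_t}-\sqrt{u_k}\big\|_p\le C\sqrt{p\Delta},\qquad t_k\le t\le t_{k+1}.$$
Burkholder's inequality therefore gives $V^k_{t_{k+1}}=u_k+\theta\sqrt{u_k}\,\Delta_kW+O_\prec(\Delta)$. By Lemma \ref{range}(2), the positive part in the definition of $u_{k+1}$ matters only on a negligible event, and it changes the first two moments by a negligible amount. Comparing (C) with \eqref{moments}, we obtain
$$u_{k+1}-V^k_{t_{k+1}}\prec\Delta,\qquad Eu_{k+1}-EV^k_{t_{k+1}}\prec m_k\Delta,\qquad\Var u_{k+1}-\Var V^k_{t_{k+1}}\prec\Delta^2.$$
Here $m_k=1/N$ for $k\ge1$. We take $m_0=1$, because the shift is introduced in the first step.

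Let $h=\psi(\Delta)\asymp\Delta$. By \eqref{timechange} and scaling, in law,
\begin{equation}\label{rescale}
V^k_{t_k+t}=he^{-\kappa t}R_{\psi(t)/h},\qquad R_0=u_k/h.
\end{equation}
For $t\ge\Delta$, the same formula represents $V^{k+1}$ by a process $R'$ started at time $1$ from $U'=e^{\kappa\Delta}u_{k+1}/h$. Proposition \ref{local} applies with $U=e^{\kappa\Delta}V^k_{t_{k+1}}/h$ and $m=m_k$. Also $n-k\le\psi(t_n-t_k)/h\le N^2$ for $k<n\le N$, and $u_{k+1}-v_{k+1}\prec\Delta$. We obtain a coupling with
$$\Gamma^{k+1}_n=\Gamma^k_n\quad(n\le k),\qquad\Gamma^{k+1}_n-\Gamma^k_n\prec\Delta\Big(\frac1{n-k}+m_k\Big)\quad(n>k).$$
Glue these $N$ couplings. Since $\sum_{k<n}\big((n-k)^{-1}+m_k\big)\le3+\ell$, we get
\begin{equation}\label{grid}
\max_{n\le N}|v_n-V_{t_n}|\prec\Delta.
\end{equation}

\emph{Step 2: the variance between grid points.} Given the grid values, \eqref{rescale} represents $V$ on $[t_k,t_{k+1}]$ by a bridge on $[0,1]$ from $V_{t_k}/h$ to $e^{\kappa\Delta}V_{t_{k+1}}/h$. By Lemma \ref{tails}(1), these endpoints satisfy the hypothesis of Lemma \ref{brownian}. Apply that lemma conditionally independently on all steps. The resulting Brownian bridges $\beta^k$ are independent of each other and of all grid values. So we may use $\widetilde W_{t_k+t}=\sqrt\Delta\,\beta^k_{t/\Delta}$ in \eqref{interp}.

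For $t\le\Delta$ we have $\psi(t)/h=t/\Delta+O(\Delta)$. By the modulus of continuity of the Brownian bridge, this change of time alters $\beta^k$ by $O_\prec(\sqrt\Delta)$. Moreover $\sqrt{2h}=\theta\sqrt\Delta\,(1+O(\Delta))$ and $\sup V\prec1$. Hence, simultaneously for all $k$ and all $t=t_k+\tau\Delta$ with $\tau\in[0,1]$,
\begin{equation}\label{Vinterp}
V_t=(1-\tau)V_{t_k}+\tau V_{t_{k+1}}+\theta\sqrt{V_{t_k}}\,\widetilde W_t+O_\prec(\Delta).
\end{equation}
By \eqref{grid}, $\sqrt{V_{t_k}}-\sqrt{v_k^+}\prec\sqrt\Delta$. Therefore
\begin{equation}\label{vpath}
\sup_{t\le T}|\hat v_t-V_t|\prec\Delta.
\end{equation}
From \eqref{Vinterp} and Lemma \ref{tails}(1) we also get $V_t-V_{t_k}\prec\sqrt{V_{t_k}\Delta}+\Delta$ on the $k$-th step, and thus
\begin{equation}\label{osc}
\max_k\sup_{t_k\le t\le t_{k+1}}\big|\sqrt{V_t}-\sqrt{V_{t_k}}\big|\prec\sqrt\Delta.
\end{equation}

\emph{Step 3: the integrated variance.} Put $A_t=\int_0^tV_s\,\dd s$, and let $a_t$ be the piecewise linear function with $a_{t_n}=\Delta\sum_{k<n}\bar v_k$. Let $J$ be an interval between two distinct grid points, and write $A(J)$ and $a(J)$ for the increments over $J$. Integration by parts gives
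$$\int_{t_k}^{t_{k+1}}V_s\,\dd s-\Delta\big(\gamma V_{t_k}+(1-\gamma)V_{t_{k+1}}\big)=\int_{t_k}^{t_{k+1}}(t_k+\gamma\Delta-s)\,\dd V_s.$$
Sum over the steps in $J$. The sum depends only on $V$, so we can estimate it in the filtration of $V$. Its drift part is $O_\prec(\Delta|J|)$, and its martingale part has bracket at most $\theta^2\Delta^2A(J)$. By \eqref{grid}, replacing each $V_{t_k}$ by $v_k^+$ costs a further $O_\prec(\Delta|J|)$. Lemma \ref{tails}(3) now gives
$$A(J)-a(J)\prec\Delta\big(\sqrt{A(J)}+|J|\big)\prec\Delta\sqrt{A(J)}.$$
There are at most $N^2$ intervals $J$, and $\sup V\prec1$. Hence
\begin{equation}\label{clock}
\max_J\big|\sqrt{A(J)}-\sqrt{a(J)}\big|\prec\Delta,\qquad\sup_{t\le T}|A_t-a_t|\prec\Delta.
\end{equation}

\emph{Step 4: the log-price.} As in \cite{BK}, we eliminate the integral with respect to $W$. Equations \eqref{heston}--\eqref{interp} give
\begin{equation}\label{repr}
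\begin{split}
X_t&=x_0+\mu t+\frac\rho\theta(V_t-v_0-\kappa\lambda t)+\Big(\frac{\kappa\rho}\theta-\frac12\Big)A_t+\bar\rho\,G_t,\\
\hat x_t&=x_0+\mu t+\frac\rho\theta(\hat v_t-v_0-\kappa\lambda t)+\Big(\frac{\kappa\rho}\theta-\frac12\Big)a_t+\bar\rho\,g_t.
\end{split}
\end{equation}
Because $B$ is independent of $W$, the process $G$ is, given $V$, centered Gaussian with independent increments and variance $A_t$. Given the variance scheme, $(g_{t_k})$ is a Gaussian walk with variances $a_{t_k}$. Between grid points, $g$ is its linear interpolation plus $\sqrt{v_k^+}\,\widetilde B_t$. By \eqref{vpath} and \eqref{clock}, it remains to couple $G$ and $g$, conditionally on all that has been constructed.

Lemma \ref{gauss} and \eqref{clock} give a coupling of the grid values with $\max_k|G_{t_k}-g_{t_k}|\prec\Delta$. Take a new independent Brownian motion $B$ and use its bridges $\widetilde B$ to interpolate $g$. On $J_k=[t_k,t_{k+1}]$ put
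$$M_t=\int_{t_k}^t\sqrt{V_s}\,\dd B_s,\qquad\alpha_t=\frac{A_t-A_{t_k}}{A(J_k)},$$
and define
$$G_t=G_{t_k}+M_t+\alpha_t\big(G_{t_{k+1}}-G_{t_k}-M_{t_{k+1}}\big).$$
By Gaussian conditioning, $G$ has the required law.

By \eqref{osc}, $M_t=\sqrt{V_{t_k}}(B_t-B_{t_k})+O_\prec(\Delta)$ uniformly on $J_k$. The same estimate shows that the oscillation of $V$ on $J_k$ is $O_\prec(\sqrt{A(J_k)}+\Delta)$. By Lemma \ref{tails}(3) this is $O_\prec(\sqrt{A(J_k)})$. So, with $\tau=(t-t_k)/\Delta$,
$$\alpha_t-\tau\prec\Delta/\sqrt{A(J_k)}.$$
The factor multiplying $\alpha_t$ is $O_\prec(\sqrt{A(J_k)})$, since it is conditionally normal with variance $2A(J_k)$. Consequently
$$G_t=(1-\tau)G_{t_k}+\tau G_{t_{k+1}}+\sqrt{V_{t_k}}\,\widetilde B_t+O_\prec(\Delta)=g_t+O_\prec(\Delta),$$
simultaneously for all $t\le T$. This proves \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{barrier}}

Use the coupling \eqref{goal}, and choose $\varepsilon=\ell^c\Delta$ such that $\{\sup|\hat x-X|>\varepsilon\}$ is negligible. Outside this event, the two indicators can differ only on
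$$\mathcal B=\big\{|\max\nolimits_{\mathcal T}X-H|\le\varepsilon\big\}.$$
Since $F$ is bounded and Lipschitz, it suffices to prove $P(\mathcal B)\prec\Delta$.

From $\sup V\prec1$ we get $\sup_{t\le s}|X_t-x_0|\prec\sqrt s$, uniformly in $s\in[\Delta,T]$. So we can choose $s=\ell^{-c'}$ such that $\max_{t\le s}X_t<(x_0+H)/2$ outside a negligible event. If $\mathcal T\cap[s,T]$ is empty, then $\mathcal B$ is negligible. Otherwise, up to a negligible event, we may replace $\mathcal T$ by $\mathcal T\cap[s,T]$ in the definition of $\mathcal B$.

By \eqref{repr}, the maximum over this set is $\bar\rho\,G_s+Y$, where $Y$ is a function of $V$ and $(G_t-G_s)_{t\ge s}$. Given $V$, the variable $G_s$ is normal with variance $A_s$ and independent of $Y$. Hence
$$P\big(|\bar\rho\,G_s+Y-H|\le\varepsilon\,\big|\,V\big)\le\frac{\varepsilon}{\bar\rho\sqrt{A_s}}.$$
Lemma \ref{tails}(3) gives $A_s^{-1/2}\prec1/s\prec1$, and so $P(\mathcal B)\prec\Delta$.\qed

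\subsection{Proof of Proposition \ref{examples}}

For (FTE), the left-hand sides in (C) are $\kappa|\lambda-v^+|\Delta$, $0$ and $0$. For $v\le0$ we have $\Phi_\Delta(v,w)=v+\kappa\lambda\Delta\ge v$.

For (QE) we have $D=[0,\infty)$, and the two moment conditions follow from \eqref{moments}. It remains to prove the first inequality of (C). Note that \eqref{moments} also gives $s^2\le\theta^2\Delta m$.

In the quadratic branch,
$$\Phi_\Delta(v,w)=m+2abz+a(z^2-1).$$
From $s^2=4a^2b^2+2a^2\ge2am$ we get $a\le\theta^2\Delta/2$ and $0\le s-2ab\le\sqrt2\,a$. Moreover,
$$|m-v|\le C(1+v)\Delta,\qquad|s-\theta\sqrt{v\Delta}|\le|s^2-\theta^2v\Delta|^{1/2}\le C(1+v)\Delta.$$
Thus $|\Phi_\Delta(v,w)-v-\theta\sqrt v\,w|\le C(1+v)\Delta(1+z^2)$, which is the required bound.

In the exponential branch, $m^2\le s^2\le\theta^2\Delta m$. Hence $m\le\theta^2\Delta$ and $v\le C\Delta$. Also $m/q=(m+s^2/m)/2\le\theta^2\Delta$ and $q\le1$. Since $-\log(1-\mathcal N(z))\le C(1+z^2)$, each of $\Phi_\Delta(v,w)$, $v$ and $\theta\sqrt v\,|w|$ is at most $C(\Delta+w^2)$.\qed

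\begin{thebibliography}{99}\small
\bibitem{AJK} A.~Alfonsi, B.~Jourdain and A.~Kohatsu-Higa. Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. \emph{Ann. Appl. Probab.} 24 (2014), 1049--1080.
\bibitem{AN} M.~Altmayer and A.~Neuenkirch. Discretizing the Heston model: an analysis of the weak convergence rate. arXiv:1604.05540.
\bibitem{And} L.~Andersen. Simple and efficient simulation of the Heston stochastic volatility model. \emph{J. Comput. Finance} 11(3) (2008), 1--42.
\bibitem{BK} M.~Broadie and \"O.~Kaya. Exact simulation of stochastic volatility and other affine jump diffusion processes. \emph{Oper. Res.} 54 (2006), 217--231.
\bibitem{CG} E.~Cl\'ement and A.~Gloter. An application of the KMT construction to the pathwise weak error in the Euler approximation of one-dimensional diffusion process with linear diffusion coefficient. \emph{Ann. Appl. Probab.} 27 (2017), 2419--2454.
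\bibitem{Da} A.~M.~Davie. KMT theory applied to approximations of SDE. In \emph{Stochastic Analysis and Applications 2014}, Springer, 2014.
\bibitem{FL} G.~Flint and T.~Lyons. Pathwise approximation of SDEs by coupling piecewise abelian rough paths. arXiv:1505.01298.
\bibitem{GK} P.~Glasserman and K.-K.~Kim. Gamma expansion of the Heston stochastic volatility model. \emph{Finance Stoch.} 15 (2011), 267--296.
\bibitem{HJ} M.~Hefter and A.~Jentzen. On arbitrarily slow convergence rates for strong numerical approximations of Cox--Ingersoll--Ross processes and squared Bessel processes. arXiv:1702.08761.
\bibitem{He} S.~L.~Heston. A closed-form solution for options with stochastic volatility with applications to bond and currency options. \emph{Rev. Financ. Stud.} 6 (1993), 327--343.
\bibitem{JS} B.~Jourdain and M.~Sbai. High order discretization schemes for stochastic volatility models. \emph{J. Comput. Finance} 17 (2013).
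\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
\bibitem{LKD} R.~Lord, R.~Koekkoek and D.~van Dijk. A comparison of biased simulation schemes for stochastic volatility models. \emph{Quant. Finance} 10 (2010), 177--194.
\bibitem{MN1} A.~Mickel and A.~Neuenkirch. The weak convergence order of two Euler-type discretization schemes for the log-Heston model. arXiv:2106.10926.
\bibitem{MN2} A.~Mickel and A.~Neuenkirch. Sharp $L^1$-approximation of the log-Heston SDE by Euler-type methods. arXiv:2206.03229.
\bibitem{PC} A.~Pavlis and U.~Cetin. Weak convergence rate for the Cox--Ingersoll--Ross process. arXiv:2607.07552.
\bibitem{PY} J.~Pitman and M.~Yor. A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 425--457.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. 3rd ed., Springer, 1999.
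\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.
\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{Zh} C.~Zheng. Weak convergence rate of a time-discrete scheme for the Heston stochastic volatility model. \emph{SIAM J. Numer. Anal.} 55 (2017), 1243--1263.
\end{thebibliography}

\end{document}
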